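\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norma}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\agm}{agm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Exponential inequalities for the hyperboloid]{Extremals for exponential adjoint restriction inequalities on the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
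\begin{abstract}
We prove the sharp substitute, at $p=\infty$, for the $L^2$ to $L^p$ adjoint Fourier restriction inequalities on the hyperboloid, and we show that it has extremizers in every dimension. It is a space-time inequality of Moser--Trudinger type for the Klein--Gordon equation. For the hyperbola we extend Foschi's method to all convolution powers at once. This also gives an exponential inequality with best constant $8\pi^2e^{-2\gamma}$ and no extremizers, and the exact asymptotics of the best $L^p$ constants.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq1$ and $\jp y=\sqrt{1+|y|^2}$. We identify the hyperboloid $\mathbb H^d=\{(y,\jp y):y\in\R^d\}$ with $\R^d$ and consider on it the measures
\[d\sigma=\frac{dy}{\jp y},\qquad d\nu=\frac{d+1}{|S^{d-1}|}\,\frac{dy}{\jp y^{d}}.\]
The first is Lorentz invariant, and the two coincide when $d=1$. Throughout, $\norma f$ is the norm in $L^2(\nu)$ and
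\[Tf(x,t)=\int_{\R^d}e^{ix\cdot y}e^{it\jp y}f(y)\,d\nu(y).\]
The functions $Tf$ are the positive frequency solutions of the Klein--Gordon equation with data in $H^{d/2}(\R^d)$. Strichartz's inequality \cite{Str} at its lowest exponent reads
\begin{equation}\label{str}
\norma{Tf}_{L^{2+4/d}(\R^{d+1})}\leq C\norma{\jp y^{-(d-1)/2}f}.
\end{equation}
The operator $T$ maps $L^2(\nu)$ into $L^p$ for every finite $p\geq 2+4/d$, but not into $L^\infty$. This paper is about the missing endpoint. Set
\[\exp_3(z)=\sum_{k\geq3}\frac{z^k}{k!},\qquad J(f)=\int_{\R^{d+1}}\exp_3(|Tf|^2),\qquad \mathbf J_d=\sup_{\norma f\leq1}J(f).\]
The series starts at $k=3$ because $6$ is the lowest admissible exponent for $d=1$.

\begin{define}
A sequence $\{f_j\}$ in the unit ball of $L^2(\nu)$ is \textbf{extremizing} if $J(f_j)\to\mathbf J_d$. A function $f$ in that ball is an \textbf{extremizer} if $J(f)=\mathbf J_d$.
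\end{define}

\begin{teo}\label{main}
For every $d\geq1$, the constant $\mathbf J_d$ is finite and extremizers exist. The supremum becomes infinite if $|Tf|^2$ is replaced by $\alpha|Tf|^2$ with $\alpha>1$.
\end{teo}

The inequality extends to both sheets of the hyperboloid. Write $\jp D=\sqrt{1-\Delta}$ and $\alpha_d=(d+1)(2\pi)^d/|S^{d-1}|$.

\begin{cor}\label{kg}
Let $\partial_t^2\phi=\Delta\phi-\phi$ in $\R^{d+1}$, with
$\norma{\jp D^{d/2}\phi(0)}_{L^2}^2+\norma{\jp D^{d/2-1}\partial_t\phi(0)}_{L^2}^2\leq1$. Then
\[\int_{\R^{d+1}}\exp_3(\alpha_d|\phi|^2)\leq\mathbf J_d.\]
No uniform bound holds with a constant larger than $\alpha_d$.
\end{cor}

For $d=2$ the hypothesis is a bound on the energy. There $\alpha_2=6\pi$, while the best exponent at a fixed time is $4\pi$.

For $d=1$ we obtain explicit constants. Let $\gamma$ be Euler's constant.

\begin{teo}\label{sharp}
Let $d=1$. For every nonzero $f\in L^2(\sigma)$,
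\begin{equation}\label{onofri}
\int_{\R^2}|\exp_3(Tf)|^2<8\pi^2e^{-2\gamma}\exp_3(\norma f^2).
\end{equation}
The constant $8\pi^2e^{-2\gamma}$ is the best possible. In particular, it is not attained.
\end{teo}

\begin{teo}\label{asymp}
Let $\mathbf H_{1,p}$ be the norm of $T:L^2(\mathbb H^1,\sigma)\to L^p(\R^2)$. As $p\to\infty$ through real values,
\[\mathbf H_{1,p}^p=(8\pi^2e^{-2\gamma}+o(1))\Bigl(\frac p{2e}\Bigr)^{p/2}.\]
\end{teo}

\begin{remark}
It is asked in \cite{COS} whether extremizers for the $L^2(\sigma)$ to $L^p$ inequality fail to exist at the finite endpoint exponents that are not even integers. Such exponents occur for $d\geq3$. We do not settle that question.
\end{remark}

The letters $C,c$ denote positive constants that may change from line to line, and $\chi_A$ is the characteristic function of $A$.

\section{Some related results}

Using the method of Foschi \cite{Fo}, Quilodr\'an \cite{Qu} found the best $L^2(\sigma)$ to $L^p$ constants for $(d,p)=(2,4),(2,6),(3,4)$ and proved that they are not attained. He proposed the study of even exponents for $d=1$, where the obstacle is the computation of the convolution powers of $\sigma$. He also asked about extremizers for data in $H^r$, $1/2<r<d/2$. Theorem \ref{main} concerns the limiting case $r=d/2$.

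Carneiro, Oliveira e Silva and Sousa \cite{COS} computed $\mathbf H_{1,6}$, showed that it is not attained, and showed that $\mathbf H_{1,p}$ is attained for $6<p<\infty$. Existence away from the endpoints in higher dimensions is proved in \cite{COS,COSS}. See \cite{NOT} for a survey. To our knowledge, no sharp result at $p=\infty$ was known.

At a fixed time, the sharp exponent for $H^{d/2}$ is $d\alpha_d/(d+1)$. This goes back to Moser \cite{Mo} and Adams \cite{Ad}, and the first existence theorem for extremizers is that of Carleson and Chang \cite{CC}. Such inequalities are combined with Strichartz estimates in the study of exponential nonlinearities, for instance in \cite{IMMN}. As in \cite{CC}, we prove existence by exceeding the level that noncompact sequences can reach.

Theorem \ref{sharp} is modeled on the first Lebedev--Milin inequality \cite[Chapter 5]{Du}. Section \ref{higher} uses the proof of Moser's lemma in \cite{Ad}, and the duality between exponential integrals and entropy as in \cite{CL}.

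The cases $d=1$ and $d\geq2$ need different arguments. For $d\geq2$ the kernel of $TT^*$ is unbounded only near the origin. For $d=1$ it is singular along the whole light cone, and the problem is invariant under the Lorentz group.

\section{On extremizing sequences}

Multiplying $f$ by $e^{i(x_0\cdot y+t_0\jp y)}$ translates $Tf$, and so preserves $\norma f$ and $J(f)$. For $d=1$, Lorentz transformations also preserve both quantities. The next lemma combines ideas of Lions \cite{Li} and of Br\'ezis and Lieb \cite{BL}.

\begin{lemma}\label{compact}
Suppose that $\mathbf J_d<\infty$. If an extremizing sequence $\{f_j\}$ converges weakly to $f\neq0$, then $f$ is an extremizer.
\end{lemma}

\begin{proof}
For each $A$, the functions $T(f_j\chi_{\{|y|\leq A\}})$ converge pointwise and boundedly. By Plancherel's theorem, $T(f_j\chi_{\{|y|>A\}})(\cdot,t)$ has norm $O(A^{-d/2})$ in $L^2(\R^d)$, uniformly in $j$ and $t$. Hence $Tf_j\to Tf$ in $L^2_{loc}$, and we may assume that the convergence holds almost everywhere.

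Write $J_k(g)=\norma{Tg}_{L^{2k}}^{2k}/k!$ for $k\geq3$. Then $J_k(g)\leq\mathbf J_d\norma g^{2k}$, and $J(g)\leq\mathbf J_d\norma g^6$ if $\norma g\leq1$. Choose $A$ so that $g=f\chi_{\{|y|\leq A\}}\neq0$. We have $\limsup\norma{f_j-g}^2\leq1-\norma g^2$. Also $J_k(g)^{1/2k}\to0$, because $Tg\in L^6\cap L^\infty$. By the triangle inequality there is $\vartheta<1$ such that $J_k(f_j)^{1/2k}\leq\vartheta$ for all large $j$ and $k$.

The Br\'ezis--Lieb lemma gives $J_k(f_j)=J_k(f)+J_k(f_j-f)+o(1)$ for each $k$. Summing, and writing $m=\norma f^2$, we get
\[\mathbf J_d\leq J(f)+(1-m)^3\mathbf J_d\leq(m^3+(1-m)^3)\mathbf J_d.\]
Thus $m=1$ and $J(f)=\mathbf J_d$.
\end{proof}

\section{Foschi's argument for all convolution powers}

In Sections 4, 5 and 6 we take $d=1$ and write
\[c_0=2e^{-2\gamma}=0.63047\dots\]
We parametrize the hyperbola by $p(\te)=(\sinh\te,\cosh\te)$. Then $d\sigma=d\te$, and Lorentz boosts are translations in $\te$.

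For $P=(\xi,\tau)$ in the cone $\Gamma=\{\tau\geq|\xi|\}$, put $s=\tau^2-\xi^2$. Functions of $s$ are regarded as functions on $\Gamma$, extended by zero. If $P=p(\te_1)+\dots+p(\te_k)$, then $\tau\pm\xi=\sum e^{\pm\te_i}$. Hence, with $r_k=\max_{i\leq k}\te_i-\min_{i\leq k}\te_i$,
\begin{equation}\label{range}
s=\sum_{i,j}\cosh(\te_i-\te_j),\qquad r_k\leq\log s\leq r_k+2\log k.
\end{equation}
If only $P-\sum p(\te_i)\in\Gamma$, then every $\te_i$ lies in the interval
\[I(P)=[-\log(\tau-\xi),\log(\tau+\xi)],\]
whose length is $\log s$.

For $k\geq2$, the normalized convolution $\rho_k=\sigma^{(*k)}/k!$ is a function of $s$ supported in $s\geq k^2$. The map $(\te_1,\te_2)\mapsto p(\te_1)+p(\te_2)$ is two-to-one with Jacobian $\sinh|\te_1-\te_2|$. This gives the first of the following facts:
\begin{equation}\label{rho23}
\rho_2(s)=\frac2{\sqrt{s(s-4)}}\chi_{\{s>4\}},\qquad \rho_3\leq\frac\pi{3\sqrt3}<0.605<c_0.
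\end{equation}
Both appear in \cite{COS}. The second also follows from \eqref{agm} below.

Set
\[\Lambda_k(f)=\frac1{k!}\norma{(f\sigma)^{(*k)}}_{L^2(\R^2)}^2=\frac{\norma{Tf}_{L^{2k}}^{2k}}{4\pi^2k!},\qquad\text{so that}\qquad J=4\pi^2\sum_{k\geq3}\Lambda_k.\]
For a positive weight $w$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|(f\sigma)^{(*k)}|^2\leq(w\sigma)^{(*k)}\cdot(|f|^2w^{-1}\sigma)^{(*k)}.
\end{equation}
The choice $w=1$ is that of \cite{Fo,Qu}, and it has a convenient probabilistic form. Let $\norma f=1$, let $\te_1,\te_2,\dots$ be independent with density $|f|^2$, and let $S_k$ be the value of $s$ at $p(\te_1)+\dots+p(\te_k)$. Then
\begin{equation}\label{prob}
\Lambda_k(f)\leq\E\rho_k(S_k).
\end{equation}
Equality holds when $f$ is a multiple of $f_a(\te)=e^{-(a/2)\cosh\te}$, $a>0$, because $(f_a\sigma)^{(*k)}=e^{-a\tau/2}\sigma^{(*k)}$.

Instead of computing $\rho_k$, we compare it with the Poisson weights $q_j(L)=e^{-L}L^j/j!$. These satisfy
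\begin{equation}\label{poisson}
\begin{gathered}
\sum_jq_j(L)=1,\qquad \partial_L\log q_j=\frac jL-1,\qquad \max_Lq_j(L)=q_j(j)\sim\frac1{\sqrt{2\pi j}},\\
q_j(L)\leq\exp\bigl(-c\min(|L-j|,|L-j|^2/j)\bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{conv}
Let $k\geq3$ and $s=e^L>k^2$.
\begin{enumerate}
\item[(i)] If $1\leq w\leq2$ and $b=\int(w-1)\,d\te$, then
\[\frac1{k!}(w\sigma)^{(*k)}\leq16e^b\,q_{k-2}(L+b)+Ce^{-k}\chi_{\{s<2k^2\}}.\]
\item[(ii)] If $k\to\infty$ and $L/k\to1$, then $\rho_k(s)=(c_0+o(1))\,q_{k-2}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{range}, $s-k^2=\sum_{i\neq j}(\cosh(\te_i-\te_j)-1)$. By symmetry,
\begin{equation}\label{key}
(s-k^2)(w\sigma)^{(*k)}=k(k-1)\,\eta*(w\sigma)^{(*(k-2))},
\end{equation}
where $\eta$ is the image of $w(\te_1)w(\te_2)(\cosh(\te_1-\te_2)-1)\,d\te_1d\te_2$ under $p(\te_1)+p(\te_2)$. The density of $\eta$ is
\[2w(\te_1)w(\te_2)\tanh\tfrac12|\te_1-\te_2|\leq8.\]
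So the right side of \eqref{key} is at most $8k(k-1)(\int_{I(P)}w)^{k-2}$. This proves (i) for $s\geq2k^2$. For $s<2k^2$, \eqref{rho23} gives
\[(w\sigma)^{(*k)}\leq2^k\sigma^{(*3)}*\sigma^{(*(k-3))}\leq2^{k+2}(\log2k^2)^{k-3}\leq Ce^{-k}k!.\]

For $w=1$ we have $\eta=2\beta$, where $\beta(s)=(1-4/s)_+^{1/2}$. Let $U_1,\dots,U_{k-2}$ be independent and uniform on $[0,L]$, and put $D_+=\sum e^{-U_i}$ and $D_-=\sum e^{U_i-L}$. With $\te_i=\log(\tau+\xi)-U_i$, identity \eqref{key} becomes
\[\rho_k(s)=\frac{2s}{s-k^2}\,q_{k-2}(L)\,\E\bigl[\beta\bigl(s(1-D_+)(1-D_-)\bigr)\chi_{\{D_+<1,\,D_-<1\}}\bigr].\]
Let $\Ein(a)=\int_0^a(1-e^{-t})\,dt/t$. In the limit of (ii), for $a,a'\geq0$,
\[\E e^{-aD_+-a'D_-}=\Bigl(1-\frac1L\int_0^L(1-e^{-ae^{-u}-a'e^{u-L}})\,du\Bigr)^{k-2}\to e^{-\Ein(a)-\Ein(a')}.\]
The law with Laplace transform $e^{-\Ein}$ is the Dickman distribution. It has a density, which equals $e^{-\gamma}$ on $[0,1]$; see \cite[Chapter III.5]{Te}. Hence $(D_+,D_-)$ converges in law to a pair of independent Dickman variables. Since $\beta$ increases to $1$, the expectation in the formula for $\rho_k$ tends to $e^{-2\gamma}$.
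\end{proof}

Define
\[R=\sum_{k\geq3}\rho_k,\qquad\tilde\rho_k(r)=\sup\{\rho_k(e^L):r\leq L\leq r+2\log k\}.\]

\begin{cor}\label{limits}
The function $R$ is bounded. As $s\to\infty$, $R(s)\to c_0$ and $\rho_k(s)\to0$ for each $k$. Moreover,
\[\sup_s\rho_k(s)\leq\frac{c_0+o(1)}{\sqrt{2\pi k}},\qquad\limsup_{k_0\to\infty}\ \sup_{r\geq0}\sum_{k\geq k_0}\tilde\rho_k(r)\leq c_0.\]
\end{cor}

\begin{proof}
The first assertions follow from Lemma \ref{conv}, since the weights $q_j(L)$ concentrate where $j/L$ is close to $1$. If $|L-k|\geq k^{2/3}$, then $\rho_k(e^L)\leq Ce^{-ck^{1/3}}$ by part (i) and \eqref{poisson}. Together with part (ii), this gives the bound for $\sup\rho_k$. It also shows that the terms with $|r-k|\geq2k^{2/3}$ contribute $o(1)$ to the sum. In the remaining terms $\partial_L\log q_{k-2}=O(k^{-1/3})$, so $\tilde\rho_k(r)=(c_0+o(1))q_{k-2}(r)$.
\end{proof}

\section{Existence of extremizers for $d=1$}

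The numbers $\sup\rho_k$ are not summable. However, a given $f$ can make $\Lambda_k(f)$ large only for $k$ in a narrow range. Let $\norma f=1$, let $I$ be an interval, and take $w=1+\eps\chi_I$ in \eqref{cs}, with $0<\eps\leq1$. By Lemma \ref{conv}(i),
\begin{equation}\label{gain}
\Lambda_k(f)\leq Ce^{\eps|I|}\Bigl(\int|f|^2w^{-1}\Bigr)^k\leq C\exp\Bigl(\eps|I|-\frac{\eps k}{1+\eps}\int_I|f|^2\Bigr).
\end{equation}

\begin{prop}\label{tail}
We have
$\displaystyle\limsup_{k_0\to\infty}\ \sup_{\norma f=1}\sum_{k\geq k_0}\Lambda_k(f)\leq c_0$.
In particular, $\mathbf J_1<\infty$.
\end{prop}

\begin{proof}
Fix $0<\delta<1/10$. Let $N$ be the least length of an interval $I$ with $\int_I|f|^2\geq1-\delta$. We claim that $\Lambda_k(f)\leq C_\delta e^{-c_\delta k}$ unless
\begin{equation}\label{window}
(1-\delta)N\leq k\leq(1+4\delta)N.
\end{equation}
For $k>(1+4\delta)N$ this follows from \eqref{gain} with $\eps=\delta$, since $(1-\delta)(1+4\delta)>1+\delta$.

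For $k<(1-\delta)N$ we use \eqref{prob}. If $r_k<N$, then all of $\te_1,\dots,\te_k$ lie in $[\te_i,\te_i+N)$ for some $i$. This has probability at most $k(1-\delta)^{k-1}$. Otherwise $\log S_k\geq k/(1-\delta)$, and $\rho_k(S_k)$ is exponentially small by Lemma \ref{conv}(i) and \eqref{poisson}. The claim follows.

Next, $r_k\neq r_{k-1}$ only if $\te_k$ is the largest or the smallest of $\te_1,\dots,\te_k$, which has probability $2/k$. So the expected number of distinct values taken by $r_k$ in the range \eqref{window} is at most
\[1+2\log\frac{1+4\delta}{1-\delta}\leq1+11\delta.\]
By \eqref{range}, $\rho_k(S_k)\leq\tilde\rho_k(r_k)$. Therefore
\[\sum_{k\geq k_0}\Lambda_k(f)\leq(1+11\delta)\sup_r\sum_{k\geq k_0}\tilde\rho_k(r)+C_\delta e^{-c_\delta k_0}.\]
We apply Corollary \ref{limits} and let $\delta\to0$. The terms with $k<k_0$ are bounded by \eqref{prob}, so $\mathbf J_1$ is finite.
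\end{proof}

The following lower bound is proved in Section \ref{explicit}.

\begin{lemma}\label{lower}
$\mathbf J_1>4\pi^2c_0$.
\end{lemma}

\begin{proof}[Proof of existence in Theorem \ref{main} for $d=1$]
Since $\Lambda_k(f)\leq\Lambda_k(|f|)$, there is an extremizing sequence with $f_j\geq0$ and $\norma{f_j}=1$. If $\sup_{|I|=1}\int_If_j$ does not tend to zero, then a subsequence of suitable translates has a nonzero weak limit, and Lemma \ref{compact} applies. We assume that it tends to zero and reach a contradiction.

Fix $k\geq4$ and $S>k^2$, and let $\eta_j=\sup_{|I|=\log S}\int_If_j$, so that $\eta_j\to0$. By the Cauchy--Schwarz inequality,
\[((f_j\sigma)^{(*k)})^2\leq\bigl[\sigma^{(*(k-1))}*f_j\sigma\bigr]\,\bigl[(f_j^2\sigma)^{(*(k-1))}*f_j\sigma\bigr].\]
On $\{s\leq S\}$ the first factor is at most $C_k\eta_j$, and the second has integral at most $2\eta_j$. On $\{s>S\}$ we use \eqref{cs} with $w=1$. This gives
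\[\Lambda_k(f_j)\leq C_k\eta_j^2+\sup_{s>S}\rho_k(s).\]
Hence $\Lambda_k(f_j)\to0$ for each $k\geq4$.

Pass to a subsequence along which $\sup_{|I|=1}\int_If_j^2$ has a limit $m$. If $m>0$, then \eqref{gain} shows that $\sum_k\Lambda_k(f_j)$ converges uniformly for large $j$. So $\mathbf J_1\leq4\pi^2\sup\rho_3<4\pi^2c_0$. If $m=0$, then $r_3\to\infty$ in probability, and $\Lambda_3(f_j)\to0$ by \eqref{prob}. Proposition \ref{tail} then gives $\mathbf J_1\leq4\pi^2c_0$. Both conclusions contradict Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
By \eqref{prob} and Corollary \ref{limits},
\[\sup_{\norma f=1}\Lambda_k(f)\leq(c_0+o(1))(2\pi k)^{-1/2}.\]
For the reverse inequality take $f=f_a/\norma{f_a}$ with $a=e^{-k/2}$, so that $\norma{f_a}^2=k+O(1)$. The set $\{|\te|>k/2+\log k\}$ has probability $o(1/k)$. Each of the intervals $\pm[k/2-\log k,k/2]$ has probability at least $ck^{-1}\log k$. By \eqref{range}, $\log S_k=k+O(\log k)$ with probability tending to $1$. On this event $\rho_k(S_k)=(c_0+o(1))(2\pi k)^{-1/2}$, and \eqref{prob} is an equality for our $f$.

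Stirling's formula now gives $\mathbf H_{1,2k}^{2k}=(4\pi^2c_0+o(1))(k/e)^k$. The function $x\mapsto\log\mathbf H_{1,2x}^{2x}$ is convex, by H\"older's inequality. On $[k,k+1]$ it lies between its chord and the extension of its chord over $[k-1,k]$. Both are equal there to $\log(4\pi^2c_0)+x\log x-x+o(1)$.
\end{proof}

\section{Nonexistence of extremizers for inequality \eqref{onofri}}

We know that $R$ tends to $c_0$ at infinity. Theorem \ref{sharp} rests on the fact that it never reaches this value.

\begin{prop}\label{below}
$R(s)<c_0$ for every $s$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{cs} and the Cauchy--Schwarz inequality in $k$,
\[\Bigl|\sum_{k\geq3}\frac{(f\sigma)^{(*k)}}{k!}\Bigr|^2\leq R\sum_{k\geq3}\frac{(|f|^2\sigma)^{(*k)}}{k!}.\]
The last sum has integral $\exp_3(\norma f^2)$. The same estimate for the tails shows that the series on the left converges in $L^2$. Plancherel's theorem and Proposition \ref{below} give \eqref{onofri}.

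For $f=f_a$ the series on the left equals $e^{-a\tau/2}R$. We have
\[\int e^{-a\tau}R=\exp_3(\norma{f_a}^2),\qquad\int_\Gamma e^{-a\tau}=\frac2{a^2},\qquad\norma{f_a}^2=2K_0(a),\]
where $K_0$ is the modified Bessel function. By the Cauchy--Schwarz inequality,
\[\frac{\int e^{-a\tau}R^2}{\exp_3(\norma{f_a}^2)}\geq\frac{a^2}2\exp_3(2K_0(a)).\]
As $a\to0^+$, $K_0(a)=\log(2/a)-\gamma+o(1)$, so the right side tends to $c_0$.
\end{proof}

To prove Proposition \ref{below} we use an integral equation. Write $s=M^2$ and $X=(M-1)^2$. Evaluate the identity $\tau\rho_k=(\tau\sigma)*\rho_{k-1}$ at $P=(0,M)$ and substitute $x=s+1-2M\cosh\te$. The result is
\begin{equation}\label{rec}
s\rho_k(s)=\int_0^X\kappa(s,x)\rho_{k-1}(x)\,dx,\qquad\kappa(s,x)=\coth|\te|=\frac{s+1-x}{\sqrt{(s+1-x)^2-4s}}.
\end{equation}
We set $\kappa=0$ for $x\geq X$. Formula \eqref{rec} also holds for $k=2$ if we let $\rho_1=2\delta_1$. On $[0,X)$ the kernel is increasing in $x$ and larger than $1$, and
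\begin{equation}\label{mass}
\int_{x_0}^X\kappa(s,x)\,dx=\sqrt{(s+1-x_0)^2-4s}.
\end{equation}
Define
\[G(x)=2\chi_{\{x\geq1\}}+\int_0^x(\rho_2+R)-c_0(x+1).\]
Summing \eqref{rec} over $k\geq2$ and using \eqref{mass} with $x_0=0$, we find
\begin{equation}\label{delay}
sG'(s)=G(0)+\int_{(0,X)}\kappa(s,x)\,dG(x),\qquad s>4.
\end{equation}
The numerical information that we need is contained in the next lemma, which is proved in Section \ref{explicit}.

\begin{lemma}\label{numbers}
\begin{enumerate}
\item[(i)] $s\rho_3(s)<7$ for $s\leq25$.
\item[(ii)] $|G|\leq1.27$ on $[0,4.2]$, and $|G|\leq0.73$ on $[4.2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{below}]
For $s\leq16$ we have $R=\rho_3<c_0$. For $16<s\leq25$, \eqref{rec} and \eqref{mass} give
\[sR(s)=s\rho_3(s)+s\rho_4(s)\leq7+c_0\sqrt{(s-4)(s-16)}.\]
This is less than $c_0s$, because $s-\sqrt{(s-4)(s-16)}$ is decreasing and $c_0(25-\sqrt{189})>7$.

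We continue by induction on the integer part of $M$. It suffices to show that $R(s)<c_0$ whenever $M\geq5$ and $R<c_0$ on $[0,X]$. Split $\kappa=\kappa_1+(\kappa-\frac54)_+$ in \eqref{delay}, where $\kappa_1=\min(\kappa,\frac54)$.

Integration by parts gives
\[G(0)+\int_{(0,X)}\kappa_1\,dG=\tfrac54G(X)-\int G\,d\omega,\qquad\omega=(\kappa_1(0)-1)\delta_0+d\kappa_1.\]
Here $\omega$ is a positive measure on $[0,X)$ of total mass $1/4$, and
\[\omega([0,4.2])\leq\kappa(25,4.2)-1<0.126.\]
By Lemma \ref{numbers}, this part of \eqref{delay} is at most $\frac32\cdot0.73+0.54\cdot0.126<1.164$.

The measure $(\kappa-\frac54)_+dx$ is carried by $[x_1,X]$, where $x_1=s+1-\frac{10}3M\geq\frac{28}3$. In terms of $\te$ it equals $2M(\cosh\te-\frac54\sinh\te)\,d\te$ on $[0,\log3]$. Its mass is $M$, and the mean of
\[\frac{X-x}{X-x_1}=\tfrac32(\cosh\te-1)\]
with respect to it is $\frac32(\log3-1)<0.15$. On $[x_1,X]$ we have $G'=\rho_2+R-c_0\leq\rho_2$, and $\rho_2$ is convex and decreasing. Hence
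\[\int(\kappa-\tfrac54)_+\,dG\leq0.15\,M\rho_2(x_1)+0.85\,M\rho_2(X).\]
Both terms decrease with $M$, since $x/M$ and $(x-4)/M$ increase for $x=x_1$ and for $x=X$. At $M=5$ their sum is less than $0.827$.

Thus $sG'(s)<1.164+0.827<2<s\rho_2(s)$, which says that $R(s)<c_0$.
\end{proof}

\section{The case $d\geq2$}\label{higher}

Let $n=d+1$, $z=(x,t)$ and $\ell(z)=n\log_+(1/|z|)$. Note that
\begin{equation}\label{ell}
\int_{\R^n}(\ell-a)_+=Ce^{-a},\qquad a\geq0.
\end{equation}

\begin{lemma}\label{kernel}
There is a function $W$ such that $TT^*\varphi=W*\varphi$ for $\varphi\in L^1\cap L^\infty$, and $|W-\ell|\leq C$. Moreover, for a bounded function $b$ on $S^{n-1}$,
\begin{equation}\label{hom}
W(z)=-n\log|z|+b(z/|z|)+O(|z|^{1/2}),\qquad0<|z|\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(x)$ be the mean of $e^{ix\cdot\omega}$ over $\omega\in S^{d-1}$, so that $|\Phi(x)|\leq C|x|^{-1/2}$. For $A\geq2$ put
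\[W_A(z)=T\chi_{\{|y|\leq A\}}(z)=n\int_0^Ae^{it\jp r}\Phi(rx)\frac{r^{d-1}}{\jp r^d}\,dr.\]
It is enough to show that $|W_A|\leq\ell+C$ and that $W_A$ has a pointwise limit with the stated properties.

If $|x|\geq1/2$, the integral converges absolutely, with a uniform bound. If $|z|\geq1$ and $|x|<1/2$, then for $r\geq2$ the phase $t\jp r+rx\cdot\omega$ has a monotone derivative of modulus at least $1/4$. An integration by parts gives convergence and a uniform bound.

For $|z|\leq1$ we compare $W_A$ with
\[W_A^0(z)=n\int_0^A\bigl(e^{itr}\Phi(rx)-\chi_{\{r<1\}}\bigr)\frac{dr}r.\]
The difference of the integrands is $O(\jp r^{-2})$ and has bounded gradient in $z$. So $W_A-W_A^0$ is bounded, and its limit is a constant plus $O(|z|^{1/2})$. The integral $\int_0^A(e^{i\la r}-\chi_{\{r<1\}})\,dr/r$ is bounded by $|\log|\la||+C$ and tends to $-\log|\la|-\gamma+\frac{i\pi}2\operatorname{sgn}\la$. We take $\la=t+x\cdot\omega$ and average over $\omega$. Since $d\geq2$, the mean of $|\log(|\la|/|z|)|$ is bounded uniformly in $z$, and the lemma follows.
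\end{proof}

Let $\norma f\leq1$ and $u=Tf$. For a set $E$ of finite positive measure, put $g_E=T^*(|E|^{-1}\chi_E\,u/|u|)$, with $u/|u|=0$ where $u=0$. By Lemma \ref{kernel} and \eqref{ell}, there is a constant $A_0\geq1$ such that, if $|E|=e^{-a}$ with $a\geq0$, then for any such set $E'$
\begin{equation}\label{gram}
\begin{gathered}
\langle f,g_E\rangle=\frac1{|E|}\int_E|u|,\\
|\langle g_E,g_{E'}\rangle|\leq\frac1{|E||E'|}\int_{E'}\!\int_E|W(z-z')|\,dz\,dz'\leq a+A_0.
\end{gathered}
\end{equation}
Let $u^*$ be the decreasing rearrangement of $|u|$, and put $F(a)=u^*(e^{-a})^2-a$ for $a\geq0$.

\begin{lemma}\label{levels}
We have $F\leq A_0$. For $B\geq A_0$, the set $\{a\geq32B:F(a)\geq-B\}$ has diameter at most $16B$.
\end{lemma}

\begin{proof}
Choose sets $E_a$ of measure $e^{-a}$ on which $|u|\geq u^*(e^{-a})$. For finitely many $a_i,b_i\geq0$, \eqref{gram} gives
\[\sum b_iu^*(e^{-a_i})\leq\Bigl\|\sum b_ig_{E_{a_i}}\Bigr\|\leq\Bigl\|\sum b_i\chi_{[0,a_i+A_0]}\Bigr\|_{L^2(0,\infty)}.\]
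By the Mazur--Orlicz form of the Hahn--Banach theorem, there is $\psi$ in the unit ball of $L^2(0,\infty)$ such that
\[u^*(e^{-a})\leq\Psi(a+A_0)\quad\text{for all }a\geq0,\qquad\text{where }\Psi(t)=\int_0^t|\psi|.\]
Since $\Psi(t)^2\leq t$, we get $F\leq A_0$.

Put $B'=2B$. If $a\geq32B$ and $F(a)\geq-B$, then $t=a+A_0$ satisfies $t\geq16B'$ and $\Psi(t)^2\geq t-B'$. Suppose that $t$ and $t+h$, $h>0$, are two such points. Then $\int_t^\infty\psi^2\leq B'/t$, so
\[t+h-B'\leq\bigl(\sqrt t+\sqrt{hB'/t}\bigr)^2\leq t+2\sqrt{hB'}+h/16.\]
This forces $h\leq8B'$.
\end{proof}

The lemma shows that $|\{F\geq-B\}|\leq48B$ for $B\geq A_0$. Consequently
\begin{equation}\label{moser}
\begin{gathered}
\int_0^1e^{(u^*)^2}=\int_0^\infty e^F\,da\leq C,\qquad\int_{\{F<-B\}}e^F\,da\leq CBe^{-B},\\
|\{|u|>\la\}|\leq e^{A_0-\la^2}\quad\text{for }\la^2\geq A_0.
\end{gathered}
\end{equation}
Where $|u|^2\leq A_0$ we have $\exp_3(|u|^2)\leq C|u|^{2+4/d}$. So \eqref{str} and \eqref{moser} prove that $\mathbf J_d<\infty$.

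For existence we must control the mass that can escape to high levels,
\[Z=\lim_{\la\to\infty}\ \sup_{\norma f\leq1}\int_{\{|Tf|>\la\}}e^{|Tf|^2}.\]
We do not compute $Z$. We show that spreading out a very concentrated function improves it.

\begin{prop}\label{strict}
$Z<\mathbf J_d$.
\end{prop}

\begin{proof}
We may assume that $Z>0$. Let $B$ be large, and let $\la$ be sufficiently large in terms of $B$. All constants below are independent of $B$ and $\la$. Choose $u=Tf$, $\norma f\leq1$, with $\int_{\{|u|>\la\}}e^{|u|^2}\geq Z-e^{-B}$.

\emph{Localization.} Let $\mathcal A=\{a\geq\la^2-A_0:F(a)\geq-B\}$ and $L=\inf\mathcal A$. By \eqref{moser}, $\int_{\mathcal A}e^F\geq Z-CBe^{-B}$. By Lemma \ref{levels}, $\mathcal A\subset[L,L+16B]$. So the set
\[E_0=\{L-B\leq|u|^2\leq L+17B\}\]
satisfies $\int_{E_0}e^{|u|^2}\geq Z-CBe^{-B}$. Suppose that $E',E''\subset E_0$ have measure $e^{-L-18B}$ and lie at distance $\delta>0$ from each other. By \eqref{gram},
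\[4(L-B)\leq\norma{g_{E'}+g_{E''}}^2\leq2(L+18B)+2n\log_+(1/\delta)+C,\]
so $\delta^n\leq e^{CB-L}$. For each coordinate, remove from $E_0$ the two subsets of measure $e^{-L-18B}$ on which that coordinate is smallest and largest. Each removal costs at most $e^{-B}$ in the integral. The remaining set $E$ satisfies
\[(\operatorname{diam}E)^n\leq e^{CB-L},\qquad Z_E:=\int_Ee^{|u|^2}\geq Z-e^{-B/2}.\]

\emph{Dilation.} Let $\mu=Z_E^{-1}e^{|u|^2}\chi_E$ and $\Ent\mu=\int\mu\log\mu$. On $E$, the oscillation of $|u|$ is $O(B/\sqrt L)$. On $E-E$, the real part of $W$ is at least $L-CB$ and the imaginary part is bounded. Therefore, with errors that tend to zero as $\la\to\infty$,
\begin{align*}
\Ent\mu+\log Z_E=\int|u|^2\mu&=\Bigl(\int|u|\mu\Bigr)^2+o(1)\\
&\leq\iint|W(z-z')|\mu(z)\mu(z')+o(1)=\norma{T^*\mu}^2+o(1).
\end{align*}
Put $\mu_1(z)=\varrho^{-n}\mu(z/\varrho)$, where $n\log\varrho=L-B^2$, and let $N=\norma{T^*\mu_1}^2$. The set $E_1=\varrho E$ satisfies $(\operatorname{diam}E_1)^n\leq e^{CB-B^2}$. The dilation lowers the entropy by $n\log\varrho$. By \eqref{hom}, it lowers $\norma{T^*\mu}^2$ by $n\log\varrho+O(e^{-B})$. Thus
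\begin{equation}\label{free}
N-\Ent\mu_1\geq\log Z-Ce^{-B/2}.
\end{equation}
Also $\mu_1\leq Ce^{B^2+17B}$. By \eqref{ell} and the bound on the diameter, $\re W*\mu_1=B^2+O(B)$ on $E_1$. In particular $N=B^2+O(B)$.

\emph{The competitor.} Let $f_1=N^{-1/2}T^*\mu_1$ and $v=\re W*\mu_1-N$. Then $\norma{f_1}=1$, $\int v\mu_1=0$, and
\[|Tf_1|^2\geq N+2v+v^2/N.\]
By Jensen's inequality and \eqref{free},
\[\int_{E_1}e^{N+2v}\geq e^{N-\Ent\mu_1}\geq Z-Ce^{-B/2}.\]
The set $D=\{v\geq-N/4\}$ contains $E_1$, and $|Tf_1|^2\geq N/2$ on $D$. Hence
\begin{equation}\label{beat}
J(f_1)\geq(1-e^{-B})\Bigl(Z-Ce^{-B/2}+\frac YN\Bigr),\qquad Y=\int_{D\cap\{|v|\geq1\}}e^{N+2v}.
\end{equation}

We claim that $Y\geq c$. Suppose that $Y<Z/4$. Then $|\{|v|<1\}|\geq ce^{-N}$. By \eqref{ell}, this set contains a point $z_0$ at which $(\ell-N)_+*\mu_1\leq C$, and therefore $\min(\ell,N)*\mu_1(z_0)\geq N-C$. By \eqref{moser} applied to $Tf_1$, we have $|\{v>-1\}|\leq C_1e^{-N}$.

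Consider the ball of volume $2C_1e^{-N}$ centered at $z_0$. The function $\min(\ell,N)$ has Lipschitz constant $ne^{N/n}$, so $v\geq-C$ on this ball. On at least half of it, $v\leq-1$. This proves the claim.

Now \eqref{beat} gives $\mathbf J_d\geq Z-Ce^{-B/2}+cB^{-2}$, which exceeds $Z$ for large $B$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main} for $d\geq2$]
Let $\{f_j\}$ be extremizing. Suppose that $\norma{T(f_j\chi_{\{|y|\leq A\}})}_{L^\infty}$ does not tend to zero for some $A$. After translating $Tf_j$ and passing to a subsequence, we have $|\int_{|y|\leq A}f_j\,d\nu|\geq c$. There is then a nonzero weak limit, and Lemma \ref{compact} applies.

Otherwise $T(f_j\chi_{\{|y|\leq A\}})\to0$ in $L^6$ for every $A$, by \eqref{str} and the inequality $2+4/d<6$. The functions $T(f_j\chi_{\{|y|>A\}})$ are $O(A^{-1/2})$ in $L^{2+4/d}$ and bounded in $L^8$. Hence $Tf_j\to0$ in $L^6$. For each $\la$, the set $\{|Tf_j|\leq\la\}$ then contributes $o(1)$ to $J(f_j)$. This gives $\mathbf J_d\leq Z$, contrary to Proposition \ref{strict}.
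\end{proof}

\section{The two-sheeted hyperboloid}

We first show that the exponent in Theorem \ref{main} cannot be increased, which completes its proof. Let $d\geq1$ and $f=\chi_{\{|y|\leq A\}}$, with $A$ large. Then $\norma f^2=(d+1)\log A+O(1)$. For $|z|\leq1/A$,
\[|Tf(z)-\norma f^2|\leq C|z|\int_{|y|\leq A}\jp y\,d\nu\leq C.\]
So $(\re Tf)^2/\norma f^2\geq(d+1)\log A-C$ on a ball of volume $cA^{-d-1}$. For $\alpha>1$ it follows that
\begin{equation}\label{blow}
\int_{\R^{d+1}}\exp_3\bigl(\alpha(\re Tf)^2/\norma f^2\bigr)\to\infty\quad\text{as }A\to\infty.
\end{equation}

\begin{proof}[Proof of Corollary \ref{kg}]
By Plancherel's theorem, $\sqrt{\alpha_d}\,e^{it\jp D}g=Tf$ for a function $f$ with $\norma f=\norma{\jp D^{d/2}g}_{L^2}$. Splitting $\phi$ into its two half waves and using the parallelogram law, we can write
\[\sqrt{\alpha_d}\,\phi=\frac{Tf_++\overline{Tf_-}}{\sqrt2},\qquad\norma{f_+}^2+\norma{f_-}^2\leq1.\]
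Then $\alpha_d|\phi|^2\leq|Tf_+|^2+|Tf_-|^2$. Since $\exp_3$ is convex on $[0,\infty)$ and vanishes at $0$,
\[\int\exp_3(\alpha_d|\phi|^2)\leq\sum_{\pm}\norma{f_\pm}^2J(f_\pm/\norma{f_\pm})\leq\mathbf J_d,\]
where a term with $f_\pm=0$ is omitted. Sharpness follows from \eqref{blow} by taking $f_+=f_-$.
\end{proof}

\section{Some explicit calculations for the case $d=1$}\label{explicit}

\begin{proof}[Proof of Lemma \ref{lower}]
We have $\int e^{-a\tau}\sigma^{(*k)}=(2K_0(a))^k$ and
\[\int_{\Gamma\cap\{s\geq k^2\}}e^{-a\tau}=\int_{k^2}^\infty K_0(a\sqrt s)\,ds=\frac{2kK_1(ka)}a.\]
The Cauchy--Schwarz inequality gives
\[\Lambda_k(f_a/\norma{f_a})\geq\frac{a\,(2K_0(a))^k}{2k\cdot k!\,K_1(ka)}.\]
We use the standard bounds
\[K_0(a)\geq\sqrt{\tfrac\pi{2a}}\,e^{-a}\bigl(1-\tfrac1{8a}\bigr),\qquad K_1(a)\leq\sqrt{\tfrac\pi{2a}}\,e^{-a}\bigl(1+\tfrac3{8a}\bigr).\]
At $a=2\pi$ they yield
\[\Lambda_k(f_a/\norma{f_a})\geq\frac{2\pi}{k!\sqrt k}\cdot\frac{(1-\frac1{16\pi})^k}{1+\frac3{16\pi k}}.\]
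This exceeds $0.55$ for $k=3$ and $0.11$ for $k=4$, and $0.66>c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{numbers}(i)]
Convolving $\rho_2$ with $\sigma$ gives a complete elliptic integral,
\begin{equation}\label{agm}
\begin{split}
\rho_3(s)&=\frac43\int_4^X\frac{dx}{\sqrt{x(x-4)(X-x)((M+1)^2-x)}}\\
&=\frac{4\pi}{3\agm\bigl(\sqrt{(M-1)^3(M+3)},\,4\sqrt M\bigr)},
\end{split}
\end{equation}
where $\agm$ is the arithmetic-geometric mean. With $u=1/M$, we get $s\rho_3=4\pi/(3\agm(a,b))$, where $a^2=(1-u)^3(1+3u)$ and $b^2=16u^3$.

Both $ab$ and $a^2+b^2=1-6u^2+24u^3-3u^4$ increase on $[1/5,1/3]$. So does $\agm(a,b)=\agm(\frac{a+b}2,\sqrt{ab})$. Hence $s\rho_3(s)$ increases on $[9,25]$. Its values at $9$, $16$ and $25$ are $5.441\dots$, $6.275\dots$ and $6.983\dots$
\end{proof}

\begin{proof}[Proof of Lemma \ref{numbers}(ii)]
\emph{The interval $[0,16]$.} On $[0,4]$, $G(x)=2\chi_{\{x\geq1\}}-c_0(x+1)$, so $|G|\leq2c_0<1.27$. On $[4,9]$,
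\[G(x)=2+2\operatorname{arccosh}(x/2-1)-c_0(x+1).\]
This function is concave, with $G(4)>-1.16$, $G(4.2)>-0.40$ and $G(9)=-0.455\dots$ Its tangent line at $x=6$ shows that $G<0.33$ on $[4,9]$.

On $[9,16]$, \eqref{rho23} and the values found above give $7.75\leq x(\rho_2+\rho_3)\leq8.96$. Integrating $G'=\rho_2+\rho_3-c_0$, we get $0\leq G(x)-G(9)\leq0.81$. In summary,
\begin{equation}\label{initial}
|G|\leq1.27\text{ on }[0,4.2],\qquad|G|\leq0.46\text{ on }[4.2,16].
\end{equation}

\emph{An averaging formula.} Let $s\geq16$. By \eqref{delay},
\[\Bigl(\frac{G(t)}t\Bigr)'=\frac1{t^2}\int_{(0,\infty)}(\kappa(t,x)-\chi_{\{x<t\}})\,dG(x),\]
and $G(t)/t\to0$ by Corollary \ref{limits}. We integrate over $t>s$. Fubini's theorem applies because $G'$ is bounded on $[5,\infty)$, $\kappa$ is bounded for $x\leq5$, and $\int|\kappa(t,x)-\chi_{\{x<t\}}|\,dx\leq4\sqrt t$. We obtain
\[G(s)=-\int_{(0,\infty)}\Omega_s\,dG,\qquad\Omega_s(x)=s\int_s^\infty(\kappa(t,x)-\chi_{\{x<t\}})\frac{dt}{t^2}.\]

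To describe $\Omega_s$, substitute $t=1+x+2\sqrt x\cosh\varphi$ and differentiate the formula $\int_0^\infty d\varphi/t=\log x/(2(x-1))$ with respect to $x$. This gives
\[h(x):=\int_{(1+\sqrt x)^2}^\infty\kappa(t,x)\frac{dt}{t^2}=\frac1{x-1}-\frac{\log x}{(x-1)^2}=\int_0^1\frac{v\,dv}{1-v+vx}.\]
The last expression shows that $h$ decreases and that $xh(x)$ increases to $1$. Thus $\Omega_s$ is continuous and has three monotone pieces:
\begin{itemize}
\item on $[0,X]$ it is positive and increases to $sh(X)-1=2h(M-1)$;
\item on $[X,s]$ it equals $sh(x)-1$ and decreases to a negative value;
\item on $[s,\infty)$ it equals $-s(\log x-1+1/x)/(x-1)^2$ and increases to $0$.
\end{itemize}
Extend $\Omega_s$ by zero to $x<0$ and integrate by parts. Then
\begin{equation}\label{average}
G(s)=\int_{[0,\infty)}G\,d\Omega_s.
\end{equation}
The total variation of $\Omega_s$ is
\[V=4h(M-1)+2(1-sh(s)).\]
It decreases in $s$ and is $O(s^{-1/2})$. Also $|\Omega_s'(x)|\leq Csx^{-3}\log x$ for $x>s$. So \eqref{average} improves a bound $G=O(x^a)$, $0\leq a\leq1$, to $G=O(x^{a-1/2})$. Starting from $a=1$ and applying this twice, we find that $g=\sup_{x\geq16}|G(x)|$ is finite.

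\emph{The bound for $g$.} Let $V'$ and $V''$ be the variations of $\Omega_s$ on $(-\infty,4.2]$ and on $[16,\infty)$. By \eqref{initial} and \eqref{average},
\begin{equation}\label{close}
|G(s)|\leq\bigl(0.46V+0.81V'+0.27V''\bigr)+(g-0.73)V''.
\end{equation}
We have $\kappa(t,4.2)=(1-y)^{-1/2}$ with $y=4t/(t-3.2)^2$. Both $y$ and $ty$ decrease in $t$, so $t(\kappa(t,4.2)-1)$ decreases. It follows that
\[V'=\Omega_s(4.2)\leq\tfrac12(\kappa(s,4.2)-1).\]
For $s\leq25$ we have $V''=(sh(16)-1)+2(1-sh(s))$, and always $V''\leq V$. Each of these expressions is a sum of monotone terms. Evaluating the terms at the endpoints gives the following upper bounds.
\[\begin{array}{c|ccc|c}
&V&V'&V''&0.46V+0.81V'+0.27V''\\\hline
16\leq s\leq19&1.163&0.141&0.294&0.729\\
19\leq s\leq25&1.059&0.100&0.593&0.729\\
s\geq25&0.914&0.063&0.914&0.719
\end{array}\]
By \eqref{close}, $g-0.73\leq0.914\,(g-0.73)_+$. Hence $g\leq0.73$.
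\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.
\bibitem{BL} H. Br\'ezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.
\bibitem{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.
\bibitem{CC} L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.
\bibitem{COS} E. Carneiro, D. Oliveira e Silva and M. Sousa, \emph{Extremizers for Fourier restriction on hyperboloids}, arXiv:1708.03826.
\bibitem{COSS} E. Carneiro, D. Oliveira e Silva, M. Sousa and B. Stovall, \emph{Extremizers for adjoint Fourier restriction on hyperboloids: the higher dimensional case}, arXiv:1809.05698.
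\bibitem{Du} P. L. Duren, \emph{Univalent functions}, Springer, 1983.
\bibitem{Fo} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007), 739--774.
\bibitem{IMMN} S. Ibrahim, M. Majdoub, N. Masmoudi and K. Nakanishi, \emph{Energy scattering for 2D critical wave equation}, arXiv:0806.3150.
\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.
\bibitem{NOT} G. Negro, D. Oliveira e Silva and C. Thiele, \emph{When does $e^{-|\tau|}$ maximize Fourier extension for a conic section?}, arXiv:2209.03916.
\bibitem{Qu} R. Quilodr\'an, \emph{Nonexistence of extremals for the adjoint restriction inequality on the hyperboloid}, arXiv:1108.6324.
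\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.
\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., American Mathematical Society, 2015.
\end{thebibliography}
\end{document}
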